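\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis M\kern-1mm}
\newtheorem{hypothesisH}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\ee}{\varepsilon}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\M}[1]{\textbf{M#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Spitzer--Baxter formula for Markov walks]{The Spitzer--Baxter formula for Markov walks conditioned to stay positive}
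\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S_n)_{n\geq0}$ be a real walk driven by a Markov chain on a general state space, and let $\tau_y$ be the first time at which $y+S_n\leq0$. Suppose that the law of $S_n$ forgets the initial state $x$ at a polynomial rate, that no state makes large upward jumps too likely, and that $p_n=\PP(S_n>0)$ stays away from $0$ and $1$. We prove that $\PP_x(\tau_y>n)/a_n$ converges to a non-trivial harmonic function $V(x,y)$, where $\sum a_ns^n=\exp\sum p_ns^n/n$ is the series of Sparre Andersen. We also prove that the law of the surviving walk is asymptotically given by the Spitzer--Baxter formula. No finite variance, limit law or regeneration structure is required. It follows that Spitzer's condition is necessary and sufficient for the regular variation of the survival probability, and that in a stable domain of attraction the conditioned position converges to that of the stable meander.
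\end{abstract}

\subjclass[2020]{Primary 60G50, 60J05. Secondary 60F05, 60G52, 60B20}
\keywords{Markov chain, exit time, harmonic function, Wiener--Hopf factorization, heavy tails}
\maketitle

\section{Introduction}

Let $(X_n)_{n\geq0}$ be a Markov chain with values in a measurable space $\XX$, and consider the walk $S_n=f(X_1)+\dots+f(X_n)$, where $f$ is a real function on $\XX$. For $y\in\RR$, let $\tau_y$ be the first time $n\geq1$ at which $y+S_n\leq0$. We study how fast the probability of $\{\tau_y>n\}$ decreases, and where the walk is on this event.

For i.i.d.\ increments, both questions have an answer which needs no assumption. Let $F_n$ be the law of $S_n$, let $F_n^+$ be its restriction to $(0,\infty)$, and let $p_n$ be the mass of $F_n^+$. By the identities of Sparre Andersen \cite{SA}, Spitzer \cite{Sp} and Baxter \cite{Ba}, the law $H_n$ of $S_n$ on $\{\tau_0>n\}$ and its mass $a_n$ are given by
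\begin{equation}\label{SB}
\sum_{n\geq0}s^nH_n=\exp\Big(\sum_{n\geq1}\frac{s^n}{n}F_n^+\Big),\qquad
\sum_{n\geq0}s^na_n=\exp\Big(\sum_{n\geq1}\frac{s^n}{n}p_n\Big),
\end{equation}
where measures are multiplied by convolution. These formulas express the Wiener--Hopf factorization and underlie classical fluctuation theory. We refer to Feller \cite{Fe}, to Rogozin \cite{Ro} and Doney \cite{Do95} for the regular variation of $a_n$, and to Iglehart \cite{Ig}, Bolthausen \cite{Bo} and Doney \cite{Do85} for the conditioned limit theorems.

For Markov walks the identities \eqref{SB} fail. Presman \cite{Pr} replaced them by a matrix factorization when $\XX$ is finite. If the chain returns to a fixed state, one can use the embedded random walk; see Alsmeyer and Buckmann \cite{AB} for countable chains and Berger, B\'ethencourt and Tardif \cite{BBT} for one-dimensional processes. For stationary increments, Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} obtain the order of the survival probability from that of the expected maximum. Exact asymptotics on general state spaces have come from the method of Denisov and Wachtel \cite{DW15}, which compares the walk with Brownian motion (see the survey \cite{DW26}). It was applied to products of random matrices by Grama, Le Page and Peign\'e \cite{GLP}. Grama, Lauvergnat and Le Page \cite{GLL} extended it to chains with a spectral gap and moments of order greater than $2$, proving that the survival probability is asymptotic to a multiple of $n^{-1/2}$ and that the conditioned law is asymptotically Rayleigh. Later developments include Denisov and Zhang \cite{DZ} and the local theorems of Grama, Quint and Xiao \cite{GQX}. The results of \cite{GLP,GLL,DZ,GQX} all concern walks with a Gaussian limit at scale $\sqrt n$.

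In this paper we show that the formulas \eqref{SB} themselves remain true asymptotically for Markov walks, up to a factor which depends only on the starting point. Write $\PP_x$ for the law of the chain started at $x$. Our main assumption is that the law of $S_n$ under $\PP_x$ is within Kolmogorov distance $O(n^{-\delta})$ of a law $F_n$ which does not depend on $x$. We also ask that $p_n$ stay away from $0$ and $1$, and we bound the probability of a large upward jump. Define $H_n$ and $a_n$ from $F_n$ by \eqref{SB}. We prove that there are $\ee>0$ and a harmonic function $V$, positive for large $y$, such that
\begin{equation}\label{intro1}
\PP_x(\tau_y>n)=\big(V(x,y)+O(n^{-\ee})\big)\,a_n
\end{equation}
and
\begin{equation}\label{intro2}
\sup_{z\in\RR}\big|\PP_x(y+S_n>z,\ \tau_y>n)-V(x,y)H_n((z,\infty))\big|=o(a_n).
\end{equation}
The walk need not have a mean or a limit law, and $p_n$ need not converge. For Gaussian $F_n$ we recover the two asymptotics of \cite{GLL}. In general, $\PP_x(\tau_y>n)$ is regularly varying with index $\rho-1$ if and only if $\PP_x(S_n>0)\to\rho$, and in a stable domain of attraction the conditioned position converges to that of the stable meander. To our knowledge, no result of this kind was available for infinite variance without a regeneration structure. We give applications to heavy-tailed chains with a spectral gap, to continued fractions and to products of random matrices. Walks whose large jumps come in clusters, and the boundary cases $p_n\to0$ and $p_n\to1$, are not covered.

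The proof has two parts. First, the Kolmogorov distance does not depend on a scale, and survival is monotone in each increment. A small number of long blocks of the walk can therefore be replaced by independent ones, however large the increments are. What happens inside the blocks is controlled by Sparre Andersen's formula. Second, the killed walk with independent blocks satisfies the differentiated form of \eqref{SB}, up to a positive term which measures how late the minimum is attained. Hence the killed Markov walk satisfies the same recursion with a small relative error, and we show that the recursion is stable under such errors. The idea of restarting the walk at a time $n^{1-\ee}$ comes from \cite{DW15,GLL}, and the decomposition at the minimum is classical \cite{Fe}.

The results are stated in Section \ref{results} and applied in Section \ref{applications}. Sections \ref{indep} and \ref{comparison} contain the comparison with independent blocks. The approximate recursion is proved in Section \ref{identity}. From it we derive \eqref{intro1} in Section \ref{exit} and \eqref{intro2} in Section \ref{conditioned}. The hypotheses are verified for the applications in the Appendix.

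Throughout, $c$ is a positive constant which may change at each occurrence. It may depend on the walk and on the laws $F_n$, but not on the starting point or on time, unless we say otherwise. Other dependences are shown by subscripts. We write $u\asymp v$ when $c^{-1}v\leq u\leq cv$, and $\EE(Z;A)$ for the expectation of $Z$ on the event $A$.

\section{Notations and results}\label{results}

A \emph{Markov walk} is a process $(X_n,S_n)_{n\geq0}$ in $\XX\times\RR$, adapted to a filtration $(\mathscr F_n)$, such that $S_0=0$ and the conditional law of $(X_{n+1},S_{n+1}-S_n)$ given $\mathscr F_n$ is a fixed kernel evaluated at $X_n$. This includes the sums $f(X_1)+\dots+f(X_n)$. Set
\[
\tau_y=\inf\{n\geq1:\ y+S_n\leq0\}.
\]
For a finite signed measure $m$ on $\RR$, a probability law $F$ and $\lambda\geq0$, let
\[
\|m\|=\sup_{z\in\RR}|m((z,\infty))|,\qquad Q(F,\lambda)=\sup_{z\in\RR}F([z,z+\lambda]).
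\]
We write $m^+$ for the restriction of $m$ to $(0,\infty)$. Note that $|m(\RR)|\leq\|m\|$ and $\|m^+\|\leq\|m\|$, and that $\|m'*m\|\leq m'(\RR)\|m\|$ for a positive measure $m'$. For measures, $O(r)$ refers to the norm $\|\cdot\|$.

\begin{hypothesis}[Recurrence of the chain]
There exist a measurable function $N:\XX\to[1,\infty)$ and $\kappa\in(0,1)$ such that, for any $x\in\XX$ and $n\geq0$,
\[
\EE_x N(X_n)\leq c\,(1+\kappa^nN(x)).
\]
\end{hypothesis}

\begin{hypothesis}[Loss of memory]
There exist probability laws $(F_n)_{n\geq1}$ on $\RR$ and $\delta\in(0,1/2]$ such that
\[
\|\PP_x(S_n\in\cdot)-F_n\|\leq cn^{-\delta}\qquad\text{whenever }N(x)\leq n^{1+\delta}.
\]
\end{hypothesis}

In many examples $N=1$. Then \M1 is void, and \M2 says that the laws of $S_n$ from any two initial states are at distance $O(n^{-\delta})$. Set
\[
p_n=F_n((0,\infty)),\qquad b_n=\min\{b\geq0:\ F_n([-b,b])\geq1/2\}.
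\]

\begin{hypothesis}[Balance]
There exists $\beta\in(0,1/2]$ such that $\beta\leq p_n\leq1-\beta$ for any $n\geq1$.
\end{hypothesis}

Finitely many of the $F_n$ can be changed freely, and we do so without comment. Thus \M3 only asks that $0<\liminf\PP_x(S_n>0)\leq\limsup\PP_x(S_n>0)<1$.

\begin{hypothesis}[Upward jumps]
For any $\eta>0$, $x\in\XX$ and $n\geq1$,
\[
\PP_x(S_1>b_n)\leq c_\eta\, n^{\eta-1}N(x).
\]
\end{hypothesis}

For i.i.d.\ increments \M4 follows from \M3, by Lemma \ref{critjump}. Define measures $H_n$ by
\begin{equation}\label{defH}
H_0=\boldsymbol\delta_0,\qquad nH_n=\sum_{k=1}^nF_k^+*H_{n-k},
\end{equation}
and set $a_n=H_n(\RR)$. Differentiating in $s$ shows that \eqref{defH} is equivalent to \eqref{SB}. We shall see that $a_n\to0$ and $b_n\to\infty$. The time needed to travel a distance $y$ is measured by
\[
t(y)=\min\{t\geq1:\ b_j\geq y\text{ for all }j\geq t\}.
\]

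Our first result identifies the rate of decay and produces the harmonic function.

\begin{theorem}\label{thV}
Assume Hypotheses \M1--\M4.
\begin{enumerate}
\item For any $x\in\XX$ and $y\in\RR$, the following limit exists and is finite:
\[
V(x,y)=\lim_{n\to\infty}\frac{\PP_x(\tau_y>n)}{a_n}.
\]
\item The function $V$ is harmonic: $V(x,y)=\EE_x\big(V(X_1,y+S_1);\ \tau_y>1\big)$.
\item The function $V(x,\cdot)$ is non-decreasing, and
\[
V(x,y)\geq\frac{1}{c\,a_{t(y)}}-cN(x).
\]
In particular $V(x,y)\to\infty$ as $y\to\infty$.
\end{enumerate}
\end{theorem}

The convergence comes with explicit bounds.

\begin{theorem}\label{thrate}
Assume Hypotheses \M1--\M4. There exists $\ee>0$ such that, for any $x\in\XX$, $y\in\RR$ and $n\geq1$,
\begin{align}
|\PP_x(\tau_y>n)-V(x,y)a_n|&\leq c\,t(y)N(x)\,n^{-\ee}a_n,\label{rate}\\
\PP_x(\tau_y>n)&\leq c\,\big(t(y)^{1-\beta/2}+N(x)\big)\,a_n.\label{upper}
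\end{align}
\end{theorem}

Next we describe the position of the surviving walk.

\begin{theorem}\label{thlaw}
Assume Hypotheses \M1--\M4. For any $x\in\XX$ and $y\in\RR$,
\[
\lim_{n\to\infty}\frac1{a_n}\big\|\PP_x(y+S_n\in\cdot\,,\ \tau_y>n)-V(x,y)H_n\big\|=0.
\]
\end{theorem}

Two classical results on random walks now extend to Markov walks.

\begin{corollary}\label{corspitzer}
Assume Hypotheses \M1--\M4. Let $V(x,y)>0$ and $\rho\in(0,1)$. The following are equivalent.
\begin{enumerate}
\item The sequence $\PP_x(\tau_y>n)$ is regularly varying with index $\rho-1$.
\item Spitzer's condition holds: $n^{-1}\sum_{k=1}^n\PP_x(S_k>0)\to\rho$.
\item $\PP_x(S_n>0)\to\rho$.
\end{enumerate}
In this case
\begin{equation}\label{regvar}
\PP_x(\tau_y>n)\sim\frac{V(x,y)}{\Gamma(\rho)}\,n^{\rho-1}L(n),\qquad
L(n)=\exp\sum_{k\geq1}\frac{p_k-\rho}{k}\Big(1-\frac1n\Big)^k,
\end{equation}
and $L$ is slowly varying.
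\end{corollary}

\begin{corollary}\label{corstable}
Assume Hypotheses \M1--\M4 and let $V(x,y)>0$. Suppose that $S_n/c_n$ converges in law under $\PP_x$ to a non-degenerate strictly stable variable $Z$ of index $\alpha\in(0,2]$, where $(c_n)$ is regularly varying with index $1/\alpha$. Then \eqref{regvar} holds with $\rho=\PP(Z>0)$. Moreover, the law of $(y+S_n)/c_n$ given $\{\tau_y>n\}$ converges to the law of the terminal value of the stable meander associated with $Z$.
\end{corollary}

\begin{remark}\label{rempos}
The function $V$ may vanish at some points, even for finite chains \cite[Section 2]{GLL}. By harmonicity, $V(x,y)>0$ as soon as the walk can reach, before $\tau_y$, a point where the lower bound of Theorem \ref{thV} is positive.
\end{remark}

The next example shows that some control of the jumps and of the memory is needed.

\begin{example}
Let $(S_n')$ be the simple random walk. Give the walk an initial state from which the first step is positive with tail $\lambda^{-1/2}$, the later steps being those of $S'$. Then \M1--\M3 hold with $a_n\asymp n^{-1/2}$, but the survival probability from this state is at least $c^{-1}n^{-1/4}$. So \M4 cannot be dropped.

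Now let $X_1,X_2,\dots$ be i.i.d., independent of $S'$, with $\PP(X_1>\lambda)=\lambda^{-\alpha}$ for $\lambda\geq1$, where $1<\alpha<2$. Set $S_n=S_n'+X_0-X_n$ and $N(x)=(1+x)^{\alpha'}$ with $\alpha'<\alpha$. Then \M1 and \M3 hold. So do \M2 and \M4, if the exponents $1+\delta$ and $1-\eta$ are replaced by any number smaller than $\alpha'/2$. But survival requires $X_k<y+x+S_k'$ for all $k\leq n$, so its probability decreases faster than any power of $n$. Thus the two exponents cannot both be lowered below $1$.
\end{example}

\section{Applications}\label{applications}

The three propositions of this section are proved in the Appendix.

\subsection{Spectral gap and moments of order greater than two}

\begin{proposition}\label{PP1}
Suppose that a Markov walk satisfies the five hypotheses of \cite[Section 2]{GLL}, and let $\sigma^2$ be its asymptotic variance. Then \M1--\M4 hold with $F_n=\mathscr N(0,n\sigma^2)$.
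\end{proposition}

Here $p_n=1/2$ and $a_n\sim(\pi n)^{-1/2}$. Theorem \ref{thV} and Corollary \ref{corstable} give back the $n^{-1/2}$ asymptotic and the Rayleigh law of \cite{GLL}, our harmonic function being $\sqrt2/\sigma$ times theirs.

\subsection{Spectral gap and heavy tails}

Set $\mathbf P_sh(x)=\EE_x(e^{isS_1}h(X_1))$ and $\mathbf P=\mathbf P_0$. Let $e$ be the constant function $1$.

\begin{hypothesisH}\label{hypS}
There exist a stationary probability $\bnu$ and a Banach space $\mathscr B$ of bounded measurable complex functions on $\XX$ with the following properties.
\begin{enumerate}
\item $e\in\mathscr B$, and $\sup|h|\leq c\|h\|_{\mathscr B}$ for any $h\in\mathscr B$.
\item On $\mathscr B$ we have $\mathbf P=\Pi+\mathbf R$, where $\Pi h=\bnu(h)e$, $\Pi\mathbf R=\mathbf R\Pi=0$, and $\mathbf R$ is bounded with spectral radius less than $1$.
\item There exists $\eta\in(0,1]$ such that $\|\mathbf P_s-\mathbf P\|_{\mathscr B\to\mathscr B}\leq c|s|^\eta$ for small $s$.
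\item $\PP_x(S_1>\lambda)\leq c\,\PP_{\bnu}(S_1>\lambda)$ for all large $\lambda$ and all $x$.
\end{enumerate}
\end{hypothesisH}

\begin{proposition}\label{PP2}
Assume Hypothesis \ref{hypS}. Then \M1 and \M2 hold with $N=1$ in each of the following cases.
\begin{enumerate}
\item $F_n$ is the law of $S_n$ under $\PP_{\bnu}$, and for every $\lambda$ there is $n$ with $Q(F_n,\lambda)\leq1/2$.
\item $F_n=\Phi^{*n}$, where $\Phi$ is a law whose characteristic function satisfies, near $0$ and for some $0<\alpha<2\eta$,
\[
\widehat\Phi(s)=\EE_{\bnu}e^{isS_1}+O(|s|^{2\eta}),\qquad|\widehat\Phi(s)|\leq1-c^{-1}|s|^\alpha.
\]
\end{enumerate}
In both cases \M3 implies \M4.
\end{proposition}

The first case asks for no regularity of the tails. In the second, $a_n$ is exactly the survival probability of the random walk with step law $\Phi$. When $\Phi$ is the stationary law of one increment, the dependence therefore affects only the constant $V(x,y)$.

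\begin{example}[Continued fractions]
Let $\mathsf a_1,\mathsf a_2,\dots$ be the partial quotients of a uniform point of $[0,1]$. Set $X_0=0$ and $X_n=1/(\mathsf a_n+X_{n-1})$. This is a Markov chain on $[0,1]$, and $\mathsf a_n=k$ has conditional probability $(1+x)/((k+x)(k+1+x))$ given $X_{n-1}=x$. It has a spectral gap on Lipschitz functions, and $\bnu$ is the Gauss measure \cite{IK}. The part of $\mathbf P$ corresponding to the digit $k$ has norm $O(k^{-2})$, and the points (1), (2), (4) of Hypothesis \ref{hypS} hold for both walks below.

Let $1/2<\theta<1$, and let $\mathsf m$ be the mean of $\mathsf a_1^\theta$ under the Gauss measure. The increments $\mathsf a_n^\theta-\mathsf m$ satisfy the point (3) with $\eta=1$. Their stationary law is centred and bounded below, with tail $\lambda^{-1/\theta}(1+O(1/\lambda))/\log2$. So the second case applies with $\Phi$ a centred, spectrally positive stable law of index $1/\theta$, for which $p_n=1-\theta$. By \eqref{regvar} and Remark \ref{rempos}, for every $y\in\RR$ there is $C(y)>0$ with
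\[
\mathrm{Leb}\big(\mathsf a_1^\theta+\dots+\mathsf a_j^\theta>\mathsf mj-y\ \text{ for all }j\leq n\big)\sim C(y)\,n^{-\theta}.
\]

Next take the chain $(X_{2n})$ and the increments $\mathsf a_{2n-1}-\mathsf a_{2n}$, which are not integrable. The point (3) holds with $\eta=3/4$. The stationary law $\Phi$ of an increment is symmetric, since the digits are reversible under the Gauss measure, and $\Phi(\{k\})\geq c^{-1}k^{-2}$ for $k\geq1$. So the second case applies with $\alpha=1$ and $p_n=1/2+O(n^{-1/2})$. An alternating sum of odd length exceeds the preceding one. Hence, for some $C>0$,
\[
\mathrm{Leb}\big(\mathsf a_1-\mathsf a_2+\dots+(-1)^{j-1}\mathsf a_j>0\ \text{ for all }j\leq n\big)\sim C\,n^{-1/2}.
\]
\end{example}

\subsection{Products of random matrices with infinite variance}

Let $g_1,g_2,\dots$ be i.i.d.\ elements of $\mathrm{GL}(d,\RR)$ with $d\geq2$, and set $G_n=g_n\cdots g_1$. For a unit vector $v$, the process $X_n=\RR G_nv$, $S_n=\log|G_nv|$ is a Markov walk on the projective space.

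\begin{proposition}\label{PP3}
Suppose that the support of the law of $g_1$ generates a strongly irreducible and proximal semigroup, and that $\log\max(\|g_1\|,\|g_1^{-1}\|)$ has a moment of some order $q>1$. Then \M1 and \M2 hold with $N=1$ and with $F_n$ the law of $\log\|G_n\|$, and \M3 implies \M4.
\end{proposition}

Thus all our results hold as soon as $\PP(\|G_n\|>1)$ stays away from $0$ and $1$ for large $n$. By comparison, \cite{GLP,GQX} assume an exponential moment.

\section{Approximation by independent increments}\label{indep}

In this section and the next we use only \M1--\M3. From \M1 and Markov's inequality,
\begin{equation}\label{bad}
\PP_x\Big(\max_{j\leq n}N(X_j)>l^{1+\delta}\Big)\leq c\,(n+N(x))\,l^{-1-\delta}.
\end{equation}

\begin{lemma}\label{replace}
Let $0=t_0<t_1<\dots<t_r$ be integers with $t_i-t_{i-1}\geq l$, and let $\xi_i$ be independent variables with laws $F_{t_i-t_{i-1}}$. If $N(x)\leq l^{1+\delta}$, then for any $z_1,\dots,z_r\in[-\infty,\infty)$,
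\[
\big|\PP_x(S_{t_i}>z_i,\ 1\leq i\leq r)-\PP(\xi_1+\dots+\xi_i>z_i,\ 1\leq i\leq r)\big|\leq c\,r\,l^{-\delta}.
\]
\end{lemma}

\begin{proof}
Take the $\xi_i$ independent of the walk, and replace $S_{t_i}-S_{t_{i-1}}$ by $\xi_i$ for $i=r,r-1,\dots,1$ in turn. Given $\mathscr F_{t_{i-1}}$ and $\xi_{i+1},\dots,\xi_r$, the event is either empty or requires the $i$-th increment to exceed a given number. By \M2, the $i$-th replacement costs at most $cl^{-\delta}+\PP_x(N(X_{t_{i-1}})>l^{1+\delta})$. The last probability is zero for $i=1$. For $i\geq2$ it is at most $c(1+\kappa^ll^{1+\delta})l^{-1-\delta}\leq cl^{-\delta}$, by \M1.
\end{proof}

Applying the lemma at one fixed state, and then \M2, we get
\begin{equation}\label{semigroup}
\|F_{k_1+\dots+k_r}-F_{k_1}*\dots*F_{k_r}\|\leq c\,r\,l^{-\delta}\qquad\text{if }k_1,\dots,k_r\geq l.
\end{equation}
We combine this with the Kolmogorov--Rogozin inequality \cite[Chapter III]{Pe}: for any law $F$ and $0<\lambda\leq\lambda'$,
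\begin{equation}\label{KR}
Q(F^{*J},\lambda')\leq\frac{c\,\lambda'}{\lambda\sqrt{J(1-Q(F,\lambda))}}.
\end{equation}

\begin{lemma}\label{scales}
\leavevmode
\begin{enumerate}
\item There is an integer $K\geq2$ such that $b_n\geq2b_l>0$ for $l\geq K$ and $n\geq Kl$. Hence $b_n\geq\frac12(n/l)^\gamma b_l$ for such $l$ and $n$, with $\gamma=\log2/\log K$.
\item For any $l,n\geq1$,
\[
Q(F_n,2b_l)+F_l(\{|z|>b_n\})\leq c\big((l/n)^{1/2}+l^{-\delta/4}\big).
\]
\item For any $n,h\geq1$ and $n\leq n'\leq n+h$,
\[
\|F_{n'}-F_n\|\leq c\big((h/n)^{1/4}+h^{-\delta/4}\big).
\]
\item For any $k,m\geq1$ and any $x$ with $N(x)\leq k^{1+\delta}$,
\[
\PP_x\big(|S_j|>b_m\text{ and }N(X_j)\leq k^{1+\delta}\text{ for some }j\leq k\big)\leq c\big((k/m)^{1/2}+k^{-\delta/4}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F_l(\{|z|\geq\lambda\})\geq\theta>0$ for some $\lambda>0$. An interval of length $\lambda/2$ is contained in $(-\infty,0]$, in $(0,\infty)$ or in $(-\lambda,\lambda)$. So $1-Q(F_l,\lambda/2)\geq\beta\theta$ by \M3. From \eqref{semigroup} and \eqref{KR},
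\begin{equation}\label{KR2}
Q(F_n,4\lambda)\leq c(J\theta)^{-1/2}+cJl^{-\delta}\qquad\text{for }n\geq(J+1)l.
\end{equation}

\textit{Claim (1).} Fix $J$ large, and then let $l$ be large. With $\theta=\beta/2$ and $\lambda$ small, \eqref{KR2} gives $F_n(\{0\})<1/2$, so $b_n>0$ for large $n$. With $\lambda=b_l$ and $\theta=1/2$, it gives $Q(F_n,4b_l)<1/2$, so $b_n>2b_l$ for $n\geq(J+1)l$. Iteration gives the second assertion.

\textit{Claim (2).} We may assume that $l$ is large and $n\geq2l$. Take $J=\min(\lfloor n/l\rfloor-1,\lfloor l^{\delta/2}\rfloor)$. The first term is bounded by \eqref{KR2} with $\lambda=b_l$ and $\theta=1/2$. For the second, take $\lambda=b_n$ and $\theta=F_l(\{|z|\geq b_n\})$. The left side of \eqref{KR2} is then at least $1/2$, which forces $\theta\leq c/J$.

\textit{Claim (3).} We may assume that $n\geq2h$. Let $h'=n'-n+h\in[h,2h]$ and $m=\lceil\sqrt{hn}\rceil$. By \eqref{semigroup},
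\[
\|F_{n'}-F_{n-h}\|\leq ch^{-\delta}+F_{h'}(\{|z|>b_m\})+Q(F_{n-h},b_m).
\]
Apply the claim (2), and use the resulting bound for both $n'$ and $n$.

\textit{Claim (4).} Let $k$ be large, and stop at the first $j$ with the two properties. By \M2 and \M3, each of the events $\{S_{2k}-S_j>0\}$ and $\{S_{2k}-S_j\leq0\}$ has conditional probability at least $\beta/2$. So the probability in question is at most $(2/\beta)\PP_x(|S_{2k}|>b_m)$. We conclude by \M2 and the claim (2).
\end{proof}

Set $A_n=a_0+\dots+a_n$. Taking masses in \eqref{defH} gives
\begin{equation}\label{reca}
a_0=1,\qquad na_n=\sum_{k=1}^np_ka_{n-k}.
\end{equation}

\begin{lemma}\label{sequences}
\leavevmode
\begin{enumerate}
\item For $1\leq j\leq n$,
\[
a_n\asymp A_n/n,\qquad c^{-1}(n/j)^\beta\leq A_n/A_j\leq c\,(n/j)^{1-\beta}.
\]
This holds for any solution of \eqref{reca} with $p_1,\dots,p_n\in[\beta,1-\beta]$, with constants depending only on $\beta$.
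\item For $1\leq h\leq n\leq n'\leq n+h$, we have $|a_{n'}/a_n-1|\leq c((h/n)^{1/4}+h^{-\delta/4})$. In particular $a_{n+1}/a_n\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{reca}, $\beta A_{n-1}\leq na_n\leq(1-\beta)A_{n-1}$. So $A_n/A_{n-1}$ lies between $1+\beta/n$ and $1+(1-\beta)/n$, which gives the claim (1). For the claim (2), write
\[
n'a_{n'}-na_n=\sum_{j<n}(p_{n'-j}-p_{n-j})a_j+\sum_{n\leq j<n'}p_{n'-j}a_j.
\]
By the claim (1), the second sum is at most $cha_n$, and $\sum_{j<n}a_j(n-j)^{-1/4}\leq cn^{3/4}a_n$. The point (3) of Lemma \ref{scales} then bounds the first sum by $cna_n((h/n)^{1/4}+h^{-\delta/4})$.
\end{proof}

\section{Comparison with a killed random walk}\label{comparison}

Fix $l\geq1$. Let $(\tilde S_j)$ be the random walk with step law $F_l$, and set $\tilde F_j=F_l^{*j}$. For $z\geq0$ define
\[
\tilde\mu_j^z=\PP\big(z+\tilde S_j\in\cdot\,,\ z+\tilde S_i>0\text{ for }1\leq i\leq j\big),\qquad q_j(z)=\tilde\mu_j^z(\RR).
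\]
Set $\tilde H_j=\tilde\mu_j^0$, $\tilde a_j=q_j(0)$ and $\tilde A_j=\tilde a_0+\dots+\tilde a_j$. The Spitzer--Baxter identity \cite[Chapter XVIII]{Fe} states that
\begin{equation}\label{SBtilde}
j\tilde H_j=\sum_{i=1}^j\tilde F_i^+*\tilde H_{j-i}.
\end{equation}

\begin{lemma}\label{iid}
Let $z>0$.
\begin{enumerate}
\item For $l$ large and $1\leq r\leq j\leq l^{\delta/2}$,
\[
\tilde a_r\leq cr^{-\beta/2},\qquad q_j(z)-q_{j+r}(z)\leq c(r/j)^{\beta/2}.
\]
\item For $J\geq1$, the measure $\Upsilon_J^z=J\tilde\mu_J^z-\sum_{j=1}^J\tilde F_j^+*\tilde\mu_{J-j}^z$ is positive and has mass at most $J$. For any $1\leq I\leq J$,
\[
\Upsilon_J^z(\RR)\leq\Big(\frac{2I}J+\frac JI\,Q(\tilde F_I,z)\Big)\sum_{j<J}q_j(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_J$ be the last time at which $\tilde S$ attains its minimum over $\{0,\dots,J\}$.

\textit{Claim (1).} By \eqref{semigroup}, $\tilde F_i((0,\infty))\in[\beta/2,1-\beta/2]$ for $i\leq l^{\delta/2}$. So the point (1) of Lemma \ref{sequences} applies to $\tilde a$ with $\beta/2$, and gives the first bound.

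Reversing the first $i$ steps shows that $\PP(T_J=i)=w_i\tilde a_{J-i}$, where the sequence $w_i=\PP(\tilde S_1\leq0,\dots,\tilde S_i\leq0)$ is non-increasing. Summing over $i$ with $J=j$ gives $w_j\tilde A_j\leq1$. A walk which survives up to time $j$ but not up to $j+r$ has $T_{j+r}>j$. Hence
\[
q_j(z)-q_{j+r}(z)\leq w_j\tilde A_r\leq\tilde A_r/\tilde A_j\leq c(r/j)^{\beta/2}.
\]

\textit{Claim (2).} Decomposing at $T_J$ gives $\tilde\mu_J^z=\sum_{i=0}^J\omega_i*\tilde H_{J-i}$, where
\[
\omega_i=\PP\Big(z+\tilde S_i\in\cdot\,,\ \tilde S_i=\min_{0\leq j\leq i}\tilde S_j>-z\Big).
\]
Write $J=(J-i)+i$ and apply \eqref{SBtilde} to $(J-i)\tilde H_{J-i}$. This yields
\[
\Upsilon_J^z=\sum_{i=0}^Ji\,\omega_i*\tilde H_{J-i},
\]
a positive measure of mass $\EE(T_J;\ \tilde S_{T_J}>-z)\leq J$.

If $T_J\geq2I$ and $\tilde S_{T_J}>-z$, then the walk survives up to time $I$ and $\min_{2I\leq j\leq J}\tilde S_j\in(-z,0]$. This minimum is the sum of $\tilde S_I$, $\tilde S_{2I}-\tilde S_I$ and $\min_{2I\leq j\leq J}(\tilde S_j-\tilde S_{2I})$. The middle term is independent of the other two and of the first $I$ steps. So the event has probability at most $q_I(z)Q(\tilde F_I,z)$, and
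\[
\Upsilon_J^z(\RR)\leq2Iq_J(z)+Jq_I(z)Q(\tilde F_I,z).
\]
Finally, $iq_i(z)\leq\sum_{j<J}q_j(z)$ for $i\leq J$, by monotonicity.
\end{proof}

Let $\mu_n^{x,y}=\PP_x(y+S_n\in\cdot\,,\ \tau_y>n)$ be the law of the killed Markov walk.

\begin{proposition}\label{compare}
Suppose that $J=\lfloor n/l\rfloor$ satisfies $1\leq J\leq l^{\delta/4}$. For any $x\in\XX$ and $z>0$,
\[
\|\mu_n^{x,z}-\tilde\mu_J^z\|\leq c\big(J^{-\beta/4}+N(x)l^{-1-\delta}\big).
\]
\end{proposition}

\begin{proof}
We may assume that $J$ is large and $N(x)\leq l^{1+\delta}$. Set $r=\lceil\sqrt J\rceil$, $\Gamma_j=\{z+S_{il}>0,\ 1\leq i\leq j\}$ and $\vartheta=J^{-\beta/4}+N(x)l^{-1-\delta}$. The errors coming from Lemma \ref{replace} are $O(Jl^{-\delta})=O(\vartheta)$.

\textit{Bound of $\PP_x(\Gamma_{J+r},\ \tau_z\leq n)$.} By \eqref{bad}, we may restrict to $N(X_{\tau_z})\leq l^{1+\delta}$ at the cost of $O(\vartheta)$. On $\{\tau_z=t\}$ with $t\leq n$, let $i$ be the integer with $h=il-t\in[l,2l)$. Then $i\leq J+2$. Since $z+S_t\leq0$, the event $\Gamma_{J+r}$ forces $S_{jl}-S_t>0$ for $i\leq j\leq i+r-2$. By Lemma \ref{replace}, its conditional probability given $\mathscr F_t$ is at most
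\[
\PP(\xi+\tilde S_j>0,\ 0\leq j\leq r-2)+crl^{-\delta},
\]
where $\xi$ has law $F_h$ and is independent of $\tilde S$.

Add to $\xi$ an independent variable with law $F_{3l-h}$. This variable is positive with probability at least $\beta$, and by \eqref{semigroup} the sum has law $\tilde F_3+O(l^{-\delta})$. So the last display is at most
\[
\beta^{-1}\PP(\tilde S_j>0,\ 3\leq j\leq r+1)+crl^{-\delta}\leq\beta^{-3}\tilde a_{r+1}+crl^{-\delta}.
\]
Here we used Harris' inequality for increasing events, and $\PP(\tilde S_1>0,\tilde S_2>0)\geq\beta^2$. By Lemma \ref{iid}, $\PP_x(\Gamma_{J+r},\ \tau_z\leq n)=O(\vartheta)$.

\textit{Replacement of the survival event.} By Lemmas \ref{replace} and \ref{iid},
\[
\PP_x(\Gamma_{J-1}\setminus\Gamma_{J+r})\leq q_{J-1}(z)-q_{J+r}(z)+O(\vartheta)=O(\vartheta).
\]
As $\{\tau_z>n\}\subset\Gamma_{J-1}$, these two events differ by a set of probability $O(\vartheta)$. Another application of Lemma \ref{replace} gives
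\[
\mu_n^{x,z}=\tilde\mu_{J-1}^z*F_h+O(\vartheta),\qquad\text{where now }h=n-(J-1)l\in[l,2l).
\]

\textit{Replacement of the last step.} Let $m=\lceil l\sqrt J\rceil$. By \eqref{semigroup} and the point (2) of Lemma \ref{scales},
\[
\|\tilde\mu_{J-1}^z*(F_h-F_l)\|\leq(F_h+F_l)(\{|z'|>b_m\})+Q(\tilde F_{J-1},2b_m)\leq cJ^{-1/4}.
\]
Finally, $\tilde\mu_{J-1}^z*F_l-\tilde\mu_J^z$ is a positive measure of mass $q_{J-1}(z)-q_J(z)=O(\vartheta)$.
\end{proof}

\section{The Spitzer--Baxter identity for the killed Markov walk}\label{identity}

From now on, until the Appendix, we assume \M1--\M4. For $x\in\XX$ and $y\in\RR$ we write
\[
\mu_n=\mu_n^{x,y},\qquad u_n=\PP_x(\tau_y>n),\qquad U_n=\sum_{j=0}^nu_j,\qquad v_n=\EE_x(N(X_n);\ \tau_y>n).
\]
By \M1 there is $j_0$ with $\EE_{x'}N(X_{j_0})\leq N(x')/2+c$ for all $x'$. Hence $v_{j+j_0}\leq v_j/2+cu_j$, and summing over $j$ gives
\begin{equation}\label{sumv}
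\sum_{j=0}^kv_j\leq c\,\Theta_k,\qquad\text{where }\Theta_k=U_k+N(x).
\end{equation}
We first show that the surviving walk is rarely much higher than its natural scale.

\begin{lemma}\label{large}
Let $\eta\in(0,\delta)$. If $k^{1+\eta}\leq m\leq k^{1+\delta}$ and $y\leq b_m/2$, then
\[
\mu_k((b_m,\infty))\leq c_\eta\, m^{\eta-1}\Theta_k.
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is large. Set $m'=\lceil m^{1-\eta/4}\rceil$, so that $m'\geq k^{1+\eta/2}$. Let $\mathcal G$ be the event that $N(X_j)\leq k^{1+\delta}$ for $0\leq j\leq k$ and $S_j-S_{j-1}\leq b_{m'}$ for $1\leq j\leq k$. By Markov's inequality, \M4 and \eqref{sumv},
\[
\PP_x(\mathcal G^c,\ \tau_y>k)\leq\big(k^{-1-\delta}+c_\eta(m')^{\eta/2-1}\big)\sum_{j\leq k}v_j\leq c_\eta m^{\eta-1}\Theta_k.
\]

Let $\theta_0=0$ and $\theta_{i+1}=\inf\{j>\theta_i:\ S_j-S_{\theta_i}>b_{m'}\}$. On $\mathcal G$, each of these ascents completed by time $k$ gains at most $2b_{m'}$. So on $\mathcal G\cap\{S_k>b_m/2\}$ we have $\theta_M\leq k$, where $M=\lfloor b_m/(4b_{m'})\rfloor$. By the point (4) of Lemma \ref{scales}, an ascent which starts in $\{N\leq k^{1+\delta}\}$ ends in this set within $k$ steps with probability at most $1/2$. The strong Markov property gives
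\[
\PP_x(\mathcal G,\ S_k>b_m/2)\leq2^{-M}.
\]
By the point (1) of Lemma \ref{scales}, $M\geq c^{-1}m^{\gamma\eta/4}$, so $2^{-M}\leq c_\eta/m$.
\end{proof}

We fix the exponents
\[
\ee_0=\delta/8,\qquad\ee_1=\beta\ee_0/8,\qquad\ee_2=\beta\ee_1/4,\qquad\ee_3=\ee_2/5,
\]
and set
\[
\Delta_n=n\mu_n-\sum_{i=0}^{n-1}F_{n-i}^+*\mu_i,\qquad R_n=N(x)+\max_{j\leq n}\frac{U_j}{A_j}.
\]
The next proposition is the main step of the paper. It states that $(\mu_n)$ almost solves \eqref{defH}.

\begin{proposition}\label{main}
Let $n_0=\lceil(K^2t(y))^{1/(1-\ee_2)}\rceil$. For any $x\in\XX$, $y\in\RR$ and $n\geq1$,
\begin{align}
\Delta_n(\RR)&\geq-c\,n^{-4\ee_2}A_nR_n,\label{onesided}\\
\|\Delta_n\|&\leq c\,(n_0/n)^{\ee_3}A_nR_n.\label{twosided}
\end{align}
\end{proposition}

\begin{proof}
We always have $\|\Delta_n\|\leq2U_n\leq2A_nR_n$. So we may assume that $n$ is large and, for \eqref{twosided}, that $n\geq n_0$. Let $l=\lceil n^{1-\ee_0}\rceil$. Let $k$ be the integer in $[n^{1-\ee_1},n^{1-\ee_1}+l)$ for which $J=(n-k)/l$ is an integer. Then $J\leq n^{\ee_0}\leq l^{\delta/4}$ and $n\leq l^{1+\delta}$. By Lemma \ref{sequences},
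\begin{equation}\label{Theta}
ku_k\leq\Theta_k\leq A_kR_n\leq c\,n^{-4\ee_2}A_nR_n.
\end{equation}
Restart the walk at time $k$ with independent blocks, by setting
\[
\nu_j=\int\mu_k(dz)\,\tilde\mu_j^z,\qquad 0\leq j\leq J.
\]
Each $\nu_j$ has mass at most $u_k$. For $k\leq i\leq n$ write $j(i)=\lfloor(i-k)/l\rfloor$.

\textit{Replacement of $\mu_i$.} Let $2k\leq i\leq n$, so that $j(i)\geq k/(2l)$. By the Markov property at time $k$ and Proposition \ref{compare},
\[
\|\mu_i-\nu_{j(i)}\|\leq c\big(u_k(l/k)^{\beta/4}+v_kl^{-1-\delta}\big).
\]
Since $(\ee_0-\ee_1)\beta/4\geq\ee_1$, we have $(l/k)^{\beta/4}\leq ck/n$. With \eqref{sumv} this gives
\begin{equation}\label{munu}
\|\mu_i-\nu_{j(i)}\|\leq c\,\Theta_k/n.
\end{equation}
In particular,
\begin{equation}\label{munu2}
n\mu_n=lJ\nu_J+O(\Theta_k),\qquad l\sum_{j<J}\nu_j(\RR)\leq U_n+c\Theta_k.
\end{equation}

\textit{Replacement of $F_{n-i}$.} For $k\leq i<n$ we have $0\leq(J-j(i))l-(n-i)<l$. By \eqref{semigroup} and the point (3) of Lemma \ref{scales},
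\[
\sum_{k\leq i<n}\|F_{n-i}-\tilde F_{J-j(i)}\|\leq c\sum_{k\leq i<n}\Big(\Big(\frac l{n-i}\Big)^{1/4}+l^{-\delta/4}\Big)\leq cn^{1-\ee_0/4}\leq ck.
\]
The measures $\mu_i$ with $i<2k$ have total mass at most $2U_k$. The measures $\nu_{j(i)}$ with $k\leq i<2k$ have total mass at most $ku_k$. Using \eqref{munu} for the other indices, we obtain
\[
\sum_{i<n}F_{n-i}^+*\mu_i=\sum_{k\leq i<n}\tilde F_{J-j(i)}^+*\nu_{j(i)}+O(\Theta_k)=l\sum_{j=1}^J\tilde F_j^+*\nu_{J-j}+O(\Theta_k).
\]
Together with \eqref{munu2}, this proves that
\begin{equation}\label{key}
\Delta_n=l\int\mu_k(dz)\,\Upsilon_J^z+O(\Theta_k).
\end{equation}
As $\Upsilon_J^z$ is positive, \eqref{onesided} follows from \eqref{Theta}.

\textit{Bound of the integral over $z>b_m$.} Let $n\geq n_0$ and $m=\lceil n^{1-\ee_2}\rceil$. Then $m\geq K^2t(y)$, so $b_m\geq2b_{Kt(y)}\geq2y$. Also $k^{1+\ee_2}\leq m\leq k^{1+\delta}$ for large $n$. By Lemma \ref{large} with $\eta=\ee_2$ and by \eqref{Theta}, this part of \eqref{key} has mass at most
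\[
lJ\,\mu_k((b_m,\infty))\leq c\,n\,m^{\ee_2-1}\Theta_k\leq c\,n^{2\ee_2}\Theta_k\leq c\,n^{-2\ee_2}A_nR_n.
\]

\textit{Bound of the integral over $z\leq b_m$.} Take $I=\lceil Jn^{-\ee_3}\rceil$, so that $Il\asymp n^{1-\ee_3}$. By \eqref{semigroup} and the point (2) of Lemma \ref{scales},
\[
Q(\tilde F_I,b_m)\leq c\big((m/(Il))^{1/2}+l^{-\delta/4}\big)\leq cn^{-2\ee_3}.
\]
By the point (2) of Lemma \ref{iid} and \eqref{munu2}, this part has mass at most
\[
cn^{-\ee_3}\,l\sum_{j<J}\nu_j(\RR)\leq cn^{-\ee_3}A_nR_n.
\]
The two bounds and \eqref{key} prove \eqref{twosided}.
\end{proof}

\section{Asymptotic for the exit time}\label{exit}

\subsection{Preliminary results}

Let $(\hat a_n)$ be the solution of \eqref{reca} with $1-p_k$ in place of $p_k$, and set $\hat A_n=\hat a_0+\dots+\hat a_n$. The point (1) of Lemma \ref{sequences} applies to it. The generating functions of $a$ and $\hat a$ have product $(1-s)^{-1}$, that is, $\sum_{j\leq n}a_j\hat a_{n-j}=1$. Hence $n+1\leq A_n\hat A_n\leq2n+1$, and $\hat A_n\asymp1/a_n$. Set
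\[
\Lambda_n=\sum_{j=0}^nu_j\hat a_{n-j},\qquad\bar\Lambda_n=\frac1{n+1}\sum_{j=0}^n\Lambda_j,\qquad\psi_n=\sum_{j=1}^n\Delta_j(\RR)\,\hat a_{n-j}.
\]
The sequence $(\Lambda_n)$ would be constant if $(u_n)$ were a multiple of $(a_n)$. Note that
\begin{equation}\label{invert}
0\leq\Lambda_n\leq\hat A_n,\qquad U_n=\sum_{j=0}^na_{n-j}\Lambda_j,\qquad R_n\leq N(x)+\max_{j\leq n}\Lambda_j.
\end{equation}

\begin{lemma}\label{Lambda}
Set $B=\hat A_{n_0}+N(x)$. Then $\Lambda_n\leq cB$ and $R_n\leq cB$ for all $n$, and $\Lambda_n$ converges to a limit $V=V(x,y)$. For any $n\geq0$ and $k\geq1$,
\[
|\Lambda_n-V|\leq cB\Big(\frac{n_0}{n+1}\Big)^{\ee_3},\qquad V\geq\bar\Lambda_k-cBk^{-4\ee_2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal U$, $\mathcal P$, $\mathcal E$, $\hat{\mathcal A}$ be the generating functions of $u_n$, $p_n$, $\Delta_n(\RR)$, $\hat a_n$. Then $s\,\mathcal U'=\mathcal P\mathcal U+\mathcal E$ and $s\hat{\mathcal A}'=(\frac s{1-s}-\mathcal P)\hat{\mathcal A}$. Therefore
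\[
s(\mathcal U\hat{\mathcal A})'=\frac s{1-s}\,\mathcal U\hat{\mathcal A}+\mathcal E\hat{\mathcal A}.
\]
This means that $n\Lambda_n=\sum_{j<n}\Lambda_j+\psi_n$, or equivalently
\begin{equation}\label{incr}
\Lambda_n=\bar\Lambda_{n-1}+\frac{\psi_n}n,\qquad\bar\Lambda_n=\bar\Lambda_{n-1}+\frac{\psi_n}{n(n+1)}.
\end{equation}
For $0<\ee\leq\beta$, Lemma \ref{sequences} gives $\sum_{j=1}^nj^{-\ee}A_j\hat a_{n-j}\leq cn^{-\ee}A_n\hat A_n\leq cn^{1-\ee}$. By Proposition \ref{main},
\begin{equation}\label{psi}
\frac{|\psi_n|}n\leq c\,(n_0/n)^{\ee_3}R_n,\qquad\frac{\psi_n}n\geq-c\,n^{-4\ee_2}R_n.
\end{equation}

Let $n_1=Cn_0$ for an integer $C$. For $n>n_1$, \eqref{incr} and \eqref{psi} give $\Lambda_n\leq\bar\Lambda_{n_1}+cC^{-\ee_3}R_n$. Fix $C$ so that $cC^{-\ee_3}\leq1/2$. By \eqref{invert},
\[
\max_{j\leq n}\Lambda_j\leq\hat A_{n_1}+\tfrac12\Big(N(x)+\max_{j\leq n}\Lambda_j\Big).
\]
Since $\hat A_{n_1}\leq c\hat A_{n_0}$, both $\Lambda_n$ and $R_n$ are at most $cB$. The other assertions follow by inserting this bound in \eqref{psi} and summing \eqref{incr}.
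\end{proof}

\subsection{Proof of Theorem \ref{thrate}}

Write $t=t(y)$. We have $n_0\leq ct^{1+2\ee_2}$ and $\hat A_{n_0}\leq cn_0^{1-\beta}$. Therefore
\[
B\leq c\big(t^{1-\beta/2}+N(x)\big),\qquad Bn_0^{\ee_3}\leq c\,tN(x).
\]
Since $u_n\leq U_n/n\leq R_nA_n/n\leq cBa_n$, we get \eqref{upper}.

By \eqref{invert} and Lemma \ref{Lambda}, separating $j\leq n/2$ from $j>n/2$,
\[
|U_n-VA_n|\leq\sum_{j\leq n}a_{n-j}|\Lambda_j-V|\leq cB(n_0/n)^{\ee_3}A_n.
\]
Let $n$ be large and $h=\lceil n^{1-\ee_3/2}\rceil$. As $(u_n)$ is non-increasing,
\[
\frac{U_{n+h}-U_n}h\leq u_n\leq\frac{U_n-U_{n-h}}h.
\]
By Lemma \ref{sequences}, $a_j=a_n(1+O(n^{-\ee_3/8}))$ for $|j-n|\leq h$, and $A_n/h\leq cn^{\ee_3/2}a_n$. Hence
\[
|u_n-Va_n|\leq cBn_0^{\ee_3}n^{-\ee_3/8}a_n.
\]
This is \eqref{rate} with $\ee=\ee_3/8$. For bounded $n$, \eqref{rate} follows from $V\leq cB$. \qed

\subsection{Proof of Theorem \ref{thV}}

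The claim (1) follows from \eqref{rate}.

\textit{Proof of the claim (2).} By the Markov property,
\[
\frac{\PP_x(\tau_y>n+1)}{a_n}=\EE_x\Big(\frac{\PP_{x'}(\tau_{y'}>n)}{a_n}\Big|_{x'=X_1,\,y'=y+S_1};\ \tau_y>1\Big).
\]
The left side tends to $V(x,y)$, because $a_{n+1}/a_n\to1$. By \eqref{upper} and \M1, dominated convergence applies provided that $\EE_xt(y+S_1)^{1-\beta/2}<\infty$.

Let $n\geq K$ be so large that $b_n\geq y$. If $S_1\leq b_n$, then $y+S_1\leq2b_n\leq b_j$ for all $j\geq Kn$. So, by \M4,
\[
\PP_x(t(y+S_1)>Kn)\leq\PP_x(S_1>b_n)\leq cn^{\beta/4-1}N(x),
\]
which gives the required moment.

\textit{Proof of the claim (3).} Monotonicity is inherited from $\tau_y$. Write $t=t(y)$ and $k=\lfloor t/C\rfloor$, where $C$ is a large constant. If $t$ is bounded or $N(x)>k$, then $1/a_t\leq ct\leq cN(x)$, and the lower bound is trivial for $c$ large.

Otherwise $b_{t-1}<y$ by the definition of $t$. By \eqref{bad} and the point (4) of Lemma \ref{scales},
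\[
\PP_x(\tau_y\leq k)\leq\PP_x\Big(\max_{j\leq k}|S_j|>b_{t-1}\Big)\leq c\big(C^{-1/2}+k^{-\delta/4}\big)\leq1/2.
\]
Thus $\Lambda_j\geq\hat A_j/2$ for $j\leq k$, and $\bar\Lambda_k\geq c^{-1}\hat A_t$. On the other hand, $\hat A_{n_0}\leq c(n_0/t)\hat A_t\leq ct^{2\ee_2}\hat A_t$. By Lemma \ref{Lambda},
\[
V(x,y)\geq\big(c^{-1}-ct^{-2\ee_2}\big)\hat A_t-cN(x).
\]
As $\hat A_t\asymp1/a_t$, this proves the bound for large $t$. Finally, $t(y)\to\infty$ as $y\to\infty$, and $a_n\leq cn^{-\beta}$. \qed

\subsection{Proof of Corollary \ref{corspitzer}}

By \M2 and Theorem \ref{thV}, we may replace $\PP_x(S_n>0)$ by $p_n$ and $\PP_x(\tau_y>n)$ by $a_n$. Let $\mathcal A(s)=\sum a_ns^n$. We use Karamata's theorems \cite[Section 1.7]{BGT}.

If (1) holds, then $(1-s)\sum p_ns^n=(1-s)s\mathcal A'(s)/\mathcal A(s)\to\rho$ as $s\uparrow1$, and this gives (2).

If (2) holds, then for each $\theta>0$ the average of $p_k$ over $[n,(1+\theta)n]$ tends to $\rho$. By the point (3) of Lemma \ref{scales}, this average differs from $p_n$ by at most $c\theta^{1/4}+o(1)$. So (3) holds.

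If (3) holds, then $L$ is slowly varying and $\mathcal A(1-1/n)=n^\rho L(n)$. Hence $A_n\sim n^\rho L(n)/\Gamma(1+\rho)$. By \eqref{reca}, $na_n\sim\rho A_n$. This gives (1) and \eqref{regvar}. \qed

\section{Asymptotic for the conditioned Markov walk}\label{conditioned}

We need to know that $H_j/a_j$ is carried by the scale $b_j$.

\begin{lemma}\label{tight}
There exist $\gamma'>0$ and a sequence $\chi_n\to0$ such that, for $0\leq j\leq n$,
\[
H_j((b_n,\infty))\leq\big(c(j/n)^{\gamma'}+\chi_n\big)a_j.
\]
\end{lemma}

\begin{proof}
Let $n$ be large, $\phi(z)=\min(1,z/b_n)$ and $\phi_k=\int\phi\,dF_k^+$. Expand the exponential in \eqref{SB} and use the subadditivity of $\phi$ on $[0,\infty)$. With Lemma \ref{sequences}, this gives
\[
\int\phi\,dH_j\leq\sum_{k=1}^j\frac{a_{j-k}}k\phi_k\leq ca_j\Big(\sum_{k\leq j/2}\frac{\phi_k}k+\max_{j/2<k\leq j}\phi_k\Big).
\]
For $k\leq n$ and $m=\lceil\sqrt{kn}\rceil$, Lemma \ref{scales} yields
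\[
\phi_k\leq\min(1,b_m/b_n)+F_k((b_m,\infty))\leq c(k/n)^{\gamma'}+ck^{-\delta/4},
\]
with $\gamma'=\min(\gamma/2,1/4)$. Hence $\phi_k\leq c(k/n)^{\gamma'}+\phi_k'$, where $\phi'_k=\min(\phi_k,ck^{-\delta/4})$. For each fixed $k$ we have $\phi_k\to0$ as $n\to\infty$. So $\sum_k\phi_k'/k$ and $\sup_k\phi_k'$ both tend to $0$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thlaw}}

Here the constants may depend on $x$ and $y$. Set $D_j=\mu_j-VH_j$. By Theorem \ref{thrate}, Proposition \ref{main} and Lemma \ref{Lambda}, we have $\|D_j\|\leq ca_j$, $D_j(\RR)=o(a_j)$ and
\begin{equation}\label{recD}
jD_j=\sum_{i<j}F_{j-i}^+*D_i+O(j^{1-\ee_3}a_j).
\end{equation}
Let $n$ be large, $j_*=\lfloor\sqrt n\rfloor$ and $m=\lceil n^{3/4}\rceil$. Define
\[
d_j=a_j^{-1}\sup_{k\geq n^{7/8}}\|F_k^+*D_j\|.
\]

\textit{Bound of $d_j$ for $j\leq j_*$.} For a positive measure $\mu$,
\[
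\|F_k^+*\mu-\mu(\RR)F_k^+\|\leq\mu(\RR)\,Q(F_k,b_m)+\mu(\RR\setminus[0,b_m]).
\]
We apply this to $\mu_j$ and $H_j$. By Lemma \ref{scales}, $Q(F_k,b_m)\to0$ uniformly in $k\geq n^{7/8}$. By Lemma \ref{tight}, $H_j((b_m,\infty))/a_j\to0$ uniformly in $j\leq j_*$.

Set $m_j=\lceil j^{1+\delta/2}\rceil$. Lemma \ref{large} with $\eta=\delta/8$ gives $\mu_j((b_{m_j},\infty))\leq cj^{-\delta/4}a_j$ for large $j$. Moreover $b_{m_j}\leq b_m$ for large $j\leq j_*$. Altogether $d_j\leq d_j'+o(1)$ uniformly in $j\leq j_*$, where $(d'_j)$ does not depend on $n$ and tends to $0$. Since $A_{j_*}\to\infty$,
\[
\bar d:=\frac1{\beta A_{j_*}}\sum_{j\leq j_*}a_jd_j\underset{n\to\infty}{\longrightarrow}0.
\]

\textit{Bound of $d_j$ for $j_*<j\leq n$.} Set $\pi_{j,i}=p_{j-i}a_i/(ja_j)$ for $0\leq i<j$. By \eqref{reca}, these weights sum to $1$. Convolving \eqref{recD} with $F_k^+$ gives
\[
d_j\leq\sum_{i<j}\pi_{j,i}d_i+cj_*^{-\ee_3}.
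\]
By \M3, $\sum_{i\leq j_*}\pi_{j,i}d_i\leq\bar d\sum_{i\leq j_*}\pi_{j,i}$. By Lemma \ref{sequences}, the indices $i\leq(j-1)/2$ carry weight at least $c^{-1}$, so
\[
\sum_{i<j}\pi_{j,i}\log(i+1)\leq\log(j+1)-c^{-1}.
\]
Induction on $j$ then gives $d_j\leq\bar d+cj_*^{-\ee_3}\log(j+1)$, with $c$ independent of $n$. So $d_j\to0$ uniformly in $j_*<j\leq n$.

Finally, by \eqref{recD} at time $n$,
\[
\|D_n\|\leq\frac1n\sum_{j\leq n-n^{7/8}}a_jd_j+\frac cn\sum_{n-n^{7/8}<j<n}a_j+cn^{-\ee_3}a_n=o(a_n).\qed
\]

\subsection{Proof of Corollary \ref{corstable}}

By \M2, the law $F_n$ rescaled by $c_n$ converges to that of $Z$. So $p_n\to\rho$, and $\rho\in(0,1)$ by \M3. Also $b_n/c_n$ has a positive limit. Corollary \ref{corspitzer} gives \eqref{regvar}. By Theorem \ref{thlaw}, it remains to find the limit of $\bar H_n=H_n/a_n$ rescaled by $c_n$.

Write \eqref{defH} as $\bar H_n=\sum_{j<n}\pi_{n,j}\,(F^+_{n-j}/p_{n-j})*\bar H_j$. Under the weights $\pi_{n,\cdot}$, the ratio $j/n$ converges to the law with density $\rho s^{\rho-1}$ on $(0,1)$. Let $W_1,W_2,\dots$ be i.i.d.\ with this law, and set $\ell_i=W_1\cdots W_{i-1}(1-W_i)$. Let $Z_1,Z_2,\dots$ be an independent i.i.d.\ sequence with the law of $Z$ given $Z>0$.

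After $r$ iterations, $\bar H_n$ is the law of a sum $Y_r+Y_r'$. Here $Y_r/c_n$ converges in law to $\sum_{i\leq r}\ell_i^{1/\alpha}Z_i$. The term $Y'_r$ has conditional law $\bar H_j$, for a random index $j$ such that $j/n$ converges in law to $W_1\cdots W_r$. For $\theta\in(0,1)$, Lemma \ref{tight} gives
\[
\limsup_{n\to\infty}\PP(Y_r'>b_{\lceil\theta n\rceil})\leq\PP(W_1\cdots W_r>\theta^2)+c\theta^{\gamma'}.
\]
Moreover $b_{\lceil\theta n\rceil}/b_n\to\theta^{1/\alpha}$. Letting $r\to\infty$ and then $\theta\to0$, we see that the rescaled $\bar H_n$ converges to the law of the a.s.\ convergent series $\sum_i\ell_i^{1/\alpha}Z_i$.

This limit depends only on the law of $Z$. For the random walk with steps distributed as $Z$, the measure $\bar H_n$ is exactly the conditioned law, whose limit is the terminal value of the meander \cite{Bo,Do85}. This identifies the limit. \qed

\section{Appendix}

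\subsection{Two criteria}

The first criterion gives \M2 when the initial state moves $S_n$ only by a tight amount.

\begin{lemma}\label{critmem}
Suppose that there is $\gamma_0>0$ such that, for any $x\in\XX$, $n\geq1$, $z\in\RR$ and $t\geq1$,
\begin{equation}\label{shift}
F_n((z+t,\infty))-ct^{-\gamma_0}\leq\PP_x(S_n>z)\leq F_n((z-t,\infty))+ct^{-\gamma_0}.
\end{equation}
Suppose also that for every $\lambda$ there is $n$ with $Q(F_n,\lambda)\leq1/2$. Then \M2 holds with $N=1$.
\end{lemma}

\begin{proof}
Let $n>Jl$. By the Markov property and $J+2$ applications of \eqref{shift}, the tails of $F_n$ and of $F_l^{*J}*F_{n-Jl}$ agree up to a shift $(J+2)t$ and an error $cJt^{-\gamma_0}$. Suppose that $Q(F_l,\lambda)\leq1/2$ with $\lambda\geq J$, and take $t=\lambda/J$. By \eqref{KR},
\begin{equation}\label{double}
Q(F_n,2\lambda)\leq Q(F_l^{*J},9\lambda)+cJt^{-\gamma_0}\leq cJ^{-1/2}+cJ^{1+\gamma_0}\lambda^{-\gamma_0}.
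\end{equation}
Fix $J$, and then $\lambda_0\geq J$, so that the right side is at most $1/2$ for $\lambda\geq\lambda_0$. Choose $l_0$ with $Q(F_{l_0},\lambda_0)\leq1/2$. By induction, $Q(F_n,2^i\lambda_0)\leq1/2$ for $i\geq1$ and $n\geq(J+1)^il_0$. So there is $\gamma_1>0$ with $Q(F_l,l^{\gamma_1})\leq1/2$ for all large $l$.

Now use \eqref{double} with $l=\lfloor\sqrt n\rfloor$, $\lambda=l^{\gamma_1}$ and $J=\lfloor n^\ee\rfloor$, for a small $\ee>0$. This gives $Q(F_n,2\lambda)\leq cn^{-\ee/2}$. Then \eqref{shift} with $t=\lambda$ gives \M2.
\end{proof}

The second criterion gives \M4. In it, each transition produces an extra variable $\zeta_n\geq S_n-S_{n-1}$, whose conditional law given $\mathscr F_{n-1}$, jointly with the transition, depends only on $X_{n-1}$.

\begin{lemma}\label{critjump}
Assume \M2 and \M3 with $N=1$, and let $\bnu$ be a stationary probability. Suppose that, for all large $\lambda$ and all $x$,
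\[
\PP_x(\zeta_1>\lambda)\leq c\,\PP_{\bnu}(\zeta_1>\lambda),\qquad\PP_{\bnu}(\zeta_1>\lambda,\ S_1>\lambda/2)\geq\tfrac12\PP_{\bnu}(\zeta_1>\lambda).
\]
Then $\PP_x(S_1>b_n)\leq c/n$, so that \M4 holds.
\end{lemma}

\begin{proof}
Let $n$ be large, and set $\theta=\PP_{\bnu}(\zeta_1>b_n)$. It suffices to show that $\theta\leq c/n$. Assume that $\theta>0$, and let $k=\lceil1/\theta\rceil$. Let $Y$ be the number of $j\leq k$ with $\zeta_j>b_n$ and $S_j-S_{j-1}>b_n/2$. Then $\EE_{\bnu}Y\geq1/2$ and $\EE_{\bnu}Y^2\leq k\theta+ck^2\theta^2\leq c$. So $\PP_{\bnu}(Y\geq1)\geq c^{-1}$.

On $\{Y\geq1\}$ we have $\max_{j\leq k}|S_j|>b_n/4\geq b_m$, where $m=\lfloor n/K^2\rfloor$. By the point (4) of Lemma \ref{scales},
\[
c^{-1}\leq(k/m)^{1/2}+k^{-\delta/4}.
\]
Since $b_n\to\infty$, the integer $k$ is large. Hence $k\geq c^{-1}n$.
\end{proof}

\subsection{Proof of Proposition \ref{PP1}}

Let $W$ be one plus the function called $N$ in \cite{GLL}. We use four facts from that paper, taken from its fourth hypothesis, its inequality (2.2) and its Corollary 10.6 (in the numbering of the arXiv version). For some $\alpha>2$, $\kappa<1$ and $\ee>0$,
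\begin{gather*}
|f|\leq cW,\qquad\EE_xW(X_n)^\alpha\leq cW(x)^\alpha,\qquad\EE_xW(X_n)\leq c(1+\kappa^nW(x)),\\
\|\PP_x(S_n\in\cdot)-F_n\|\leq cn^{-\ee}W(x).
\end{gather*}
Fix $q\in(2,\alpha)$ and set $N=W^q$.

\textit{Proof of \M1.} Write $q=\theta+(1-\theta)\alpha$ with $\theta\in(0,1)$. By H\"older's inequality,
\[
\EE_xN(X_n)\leq cW(x)^{q-\theta}+c\kappa^{n\theta}N(x).
\]
For one large $n$, the right side is at most $N(x)/2+c$. Iterating gives \M1.

\textit{Proof of \M2.} Choose $\delta\in(0,\ee]$ with $(1+\delta)/q<1/2-\delta$. Let $N(x)\leq n^{1+\delta}$ and $k=\lceil\log^2n\rceil$, with $n$ large. Then $\EE_xW(X_k)\leq c$ and $\EE_x|S_k|\leq ckW(x)\leq cn^{1/2-\delta}$. By the Markov property at time $k$,
\[
\PP_x(S_n\in\cdot)=\PP_x(S_k\in\cdot)*F_{n-k}+O(n^{-\ee})=F_n+O(n^{-\delta}).
\]

\textit{Proof of \M3 and \M4.} We have $p_n=1/2$ and $b_n\asymp\sqrt n$. By Chebyshev's inequality, $\PP_x(S_1>b_n)\leq cn^{-1}\EE_xW(X_1)^2\leq cN(x)/n$. \qed

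\subsection{Proof of Proposition \ref{PP2}}

We use the perturbation method of Nagaev and Guivarc'h, as Aaronson and Denker \cite{AD} do for stable laws. For small $s$, the operator $\mathbf P_s$ has a simple dominant eigenvalue $\lambda_s$, and its spectral projector is $\Pi+O(|s|^\eta)$. On the complementary subspace, its $n$-th power has norm $O(\kappa^n)$ for some $\kappa<1$. Therefore, uniformly in $x$,
\begin{equation}\label{pert}
\EE_xe^{isS_n}=\mathbf P_s^ne(x)=\lambda_s^n+O\big(|s|^\eta(|\lambda_s|^n+\kappa^n)\big).
\end{equation}
In particular $|\lambda_s|\leq1$. Let $h_s=e+O(|s|^\eta)$ be the eigenfunction with $\bnu(h_s)=1$. Then
\[
\lambda_s=\bnu(\mathbf P_se)+\bnu\big((\mathbf P_s-\mathbf P)(h_s-e)\big)=\EE_{\bnu}e^{isS_1}+O(|s|^{2\eta}).
\]

\textit{Case (1).} By \eqref{pert}, $|\EE_xe^{isS_n}-\widehat F_n(s)|\leq c|s|^\eta$ for small $s$. For large $t$, convolve both laws with the Fej\'er kernel whose Fourier transform is supported in $|s|\leq t^{-1/2}$. By Fourier inversion, the smoothed laws are at distance $O(t^{-\eta/2})$. The kernel has mass $O(t^{-1/2})$ outside $[-t/2,t/2]$. So \eqref{shift} holds with $\gamma_0=\eta/2$, and Lemma \ref{critmem} applies.

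\textit{Case (2).} For any laws $F$, $F'$ and any $s_0>0$, the smoothing inequality and Esseen's bound on the concentration function \cite[Chapters III and V]{Pe} give
\[
\|F'-F\|\leq c\int_{-s_0}^{s_0}\frac{|\widehat{F'}(s)-\widehat F(s)|}{|s|}\,ds+\frac c{s_0}\int_{-s_0}^{s_0}|\widehat F(s)|\,ds.
\]
For $s_0$ small and $|s|\leq s_0$, both $|\lambda_s|$ and $|\widehat\Phi(s)|$ are at most $\exp(-|s|^\alpha/c)$. By \eqref{pert},
\[
|\EE_xe^{isS_n}-\widehat\Phi(s)^n|\leq c\big(|s|^\eta+n|s|^{2\eta}\big)e^{-n|s|^\alpha/c}+c\kappa^n|s|^\eta.
\]
Hence $\|\PP_x(S_n\in\cdot)-\Phi^{*n}\|\leq c(n^{-\eta/\alpha}+n^{1-2\eta/\alpha})$, which gives \M2.

In both cases, \M4 follows from \M3 by Lemma \ref{critjump} with $\zeta_n=S_n-S_{n-1}$. \qed

\subsection{Proof of Proposition \ref{PP3}}

Let $\bnu$ be the stationary probability on the projective space. Let $w$ be a random unit vector whose direction has law $\bnu$, or the stationary law for the transposed matrices. Benoist and Quint \cite[Proposition 4.5]{BQ} proved that $\EE\big|\log|\langle w,v\rangle|\big|^{q-1}$ is bounded uniformly over unit vectors $v$. So
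\begin{equation}\label{logreg}
\PP(|\langle w,v\rangle|\leq e^{-t})\leq ct^{1-q}.
\end{equation}

\textit{Proof of \eqref{shift}.} Take $w$ stationary for the transposed matrices and independent of $G_n$. Then the direction of $w'={}^tG_nw/|{}^tG_nw|$ has the same law as that of $w$. Let $e_n$ be a unit vector with $|{}^tG_ne_n|=\|G_n\|$. Then
\[
|G_nv|\geq|{}^tG_nw|\,|\langle w',v\rangle|\geq\|G_n\|\,|\langle w,e_n\rangle|\,|\langle w',v\rangle|.
\]
By \eqref{logreg}, uniformly in $n$ and $v$,
\begin{equation}\label{normvec}
\PP(\log\|G_n\|-\log|G_nv|>t)\leq ct^{1-q}.
\end{equation}
As $|G_nv|\leq\|G_n\|$, this gives \eqref{shift}.

\textit{Proof that $Q(F_n,\lambda)\to0$.} Let $\boldsymbol\mu$ be the law of $g_1$. Let $\boldsymbol\mu_0$ be the probability whose density with respect to $\boldsymbol\mu$ is proportional to $1/\max(\|g\|,\|g^{-1}\|)$. It has the same support as $\boldsymbol\mu$, it has an exponential moment, and $\boldsymbol\mu\geq\theta\boldsymbol\mu_0$ for some $\theta>0$. By Le Page's central limit theorem \cite[Chapter V]{BL}, the variable $\log|G_kv|$ under $\boldsymbol\mu_0$, after centring, is asymptotically normal at scale $\sqrt k$, with positive variance and uniformly in $v$. So its concentration function is bounded by some $Q_k(\lambda)$, independent of $v$, which tends to $0$ as $k\to\infty$ for each $\lambda$.

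Cut time into blocks of length $k$. Each block can be marked independently with probability $\theta^k$, in such a way that a marked block has law $\boldsymbol\mu_0^{\otimes k}$. Let $T$ be the end of the first marked block. On $\{T\leq n\}$, \eqref{normvec} shows that
\[
S_n=S_{T-k}+(S_T-S_{T-k})+\log\|g_n\cdots g_{T+1}\|
\]
up to an error which exceeds $t$ with probability at most $ct^{1-q}$. Condition on $T$ and on all matrices outside this block. Only the middle term is then random. Hence
\[
Q(\PP_x(S_n\in\cdot),\lambda)\leq\PP(T>n)+ct^{1-q}+Q_k(\lambda+t).
\]
Let $n$, then $k$, then $t$ tend to infinity. By \eqref{shift}, $Q(F_n,\lambda)\to0$ for each $\lambda$. Lemma \ref{critmem} now gives \M2.

\textit{Proof of \M4.} Take $\zeta_n=\log\|g_n\|$, whose law does not depend on the state. We have $|g_1v|\geq\|g_1\|\,|\langle v,e\rangle|$, where $e$ is a unit vector with $|g_1e|=\|g_1\|$. By \eqref{logreg},
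\[
\PP_{\bnu}(S_1\leq\zeta_1-\lambda/2\mid g_1)\leq c\lambda^{1-q}\leq1/2
\]
for large $\lambda$. So Lemma \ref{critjump} applies under \M3. \qed

\begin{thebibliography}{99}

\bibitem{AD} J. Aaronson and M. Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps. \emph{Stoch. Dyn.} 1 (2001), 193--237.

\bibitem{AB} G. Alsmeyer and F. Buckmann. Fluctuation theory for Markov random walks. \emph{J. Theoret. Probab.} 31 (2018), 2266--2342.

\bibitem{AGP} F. Aurzada, N. Guillotin-Plantard and F. P\`ene. Persistence probabilities for stationary increment processes. \emph{Stochastic Process. Appl.} 128 (2018), 1750--1771.

\bibitem{Ba} G. Baxter. An operator identity. \emph{Pacific J. Math.} 8 (1958), 649--663.

\bibitem{BQ} Y. Benoist and J.-F. Quint. Central limit theorem for linear groups. \emph{Ann. Probab.} 44 (2016), 1308--1340.

\bibitem{BBT} Q. Berger, L. B\'ethencourt and C. Tardif. Persistence problems for additive functionals of one-dimensional Markov processes. Preprint, 2023.

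\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Bo} E. Bolthausen. On a functional central limit theorem for random walks conditioned to stay positive. \emph{Ann. Probab.} 4 (1976), 480--485.

\bibitem{BL} P. Bougerol and J. Lacroix. \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}. Birkh\"auser, 1985.

\bibitem{DW15} D. Denisov and V. Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{DW26} D. Denisov and V. Wachtel. Fluctuations of discrete-time random walks. arXiv:2602.18081.

\bibitem{DZ} D. Denisov and K. Zhang. Markov chains in the domain of attraction of Brownian motion in cones. arXiv:2309.16311.

\bibitem{Do85} R. A. Doney. Conditional limit theorems for asymptotically stable random walks. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 351--360.

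\bibitem{Do95} R. A. Doney. Spitzer's condition and ladder variables in random walks. \emph{Probab. Theory Related Fields} 101 (1995), 577--580.

\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{GLL} I. Grama, R. Lauvergnat and \'E. Le Page. Limit theorems for Markov walks conditioned to stay positive under a spectral gap assumption. \emph{Ann. Probab.} 46 (2018), 1807--1877. arXiv:1607.07757.

\bibitem{GLP} I. Grama, \'E. Le Page and M. Peign\'e. Conditioned limit theorems for products of random matrices. \emph{Probab. Theory Related Fields} 168 (2017), 601--639.

\bibitem{GQX} I. Grama, J.-F. Quint and H. Xiao. Conditioned random walks on linear groups II: local limit theorems. arXiv:2410.05897.

\bibitem{Ig} D. L. Iglehart. Functional central limit theorems for random walks conditioned to stay positive. \emph{Ann. Probab.} 2 (1974), 608--619.

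\bibitem{IK} M. Iosifescu and C. Kraaikamp. \emph{Metrical Theory of Continued Fractions}. Kluwer, 2002.

\bibitem{Pe} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{Pr} \`E. L. Presman. Factorization methods and a boundary problem for sums of random variables defined on a Markov chain. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 33 (1969), 861--900.

\bibitem{Ro} B. A. Rogozin. The distribution of the first ladder moment and height and fluctuation of a random walk. \emph{Theory Probab. Appl.} 16 (1971), 575--595.

\bibitem{SA} E. Sparre Andersen. On the fluctuations of sums of random variables II. \emph{Math. Scand.} 2 (1954), 195--223.

\bibitem{Sp} F. Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.

\end{thebibliography}

\end{document}
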